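# The base size of linear groups acting on subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the base size of every almost simple group with socle $\mathrm{PSL}_n(q)$ acting on the $k$-dimensional subspaces of $\mathbb F_q^n$, for all $n,k,q$. It is $\lceil (n^2-1)/(k(n-k))\rceil$, apart from explicit exceptions where it differs by one. We also treat $\mathrm{PGL}_n(F)$ over every field, which closes a gap in a theorem of Burness, Guralnick and Saxl. The proof is a linear version of the characteristic-matrix and complement method that Boutin used for hypercubes.

## 1. Introduction

A *base* for a permutation group $G$ is a set of points whose pointwise stabilizer is trivial. The *base size* $b(G)$ is the least size of a base.

An almost simple primitive group has base size at most 7 unless its action is *standard* (see [4]). The standard actions are those of alternating and symmetric groups on subsets and partitions, and those of classical groups on subspaces. Morris and Spiga [13] list the computation of base sizes in standard actions as one of three natural remaining problems, and they solve it for partitions. The action on $k$-subsets was settled by del Valle and Roney-Dougal [8] and, independently, by Mecenero and Spiga [12]. We settle its $q$-analogue, the action of linear groups on $k$-spaces. By duality we may assume $1\le k\le n/2$.

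### Previous results

The case $k=1$ of $\mathrm{PGL}_n$ is classical. The best general results I know of are the following.

* Halasi, Liebeck and Maróti [10, proof of Theorem 3.3] proved $b(\mathrm{PSL}_n(q))\le\lfloor n/k\rfloor+5$. Moscatiello and Roney-Dougal [14] give sharper bounds for $k\le2$.
* Over an algebraically closed field, Burness, Guralnick and Saxl [3, Theorem 4(i)] found $b(\mathrm{PGL}_n)$ when $k\mid n$. When $k\nmid n$ they proved $\ell+1\le b\le \ell+2+\delta_{3,\ell}$, where $\ell=\lceil n/k\rceil$.

### New results

Put
$$
\beta=\beta(n,k)=\begin{cases}5&\text{if } n=2k\ge4,\\[1mm] \left\lceil \dfrac{n^2-1}{k(n-k)}\right\rceil&\text{otherwise.}\end{cases}
$$

**Theorem 1.** *For every field $F$ with $|F|>2$, the base size of $\mathrm{PGL}_n(F)$ on $k$-spaces is $\beta$.*

Thus, in the case left open in [3], the base size is $\ell+1$ if $(\ell k-n)(n-k)\ge k^2-1$, and $\ell+2$ otherwise.

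For the main theorem, let $L=\mathrm{PSL}_n(q)$ be simple, and let $A$ be the largest subgroup of $\mathrm{Aut}(L)$ that acts on $k$-spaces. Then $A=\mathrm{P\Gamma L}_n(q)$ unless $n=2k\ge4$. In that case $A=\mathrm{P\Gamma L}_n(q).2$, and the extra elements are the *correlations*, which reverse inclusion of subspaces.

The group $\mathrm{P\Gamma L}_n(q)/L$ acts on $\Delta=\mathbb F_q^\times/(\mathbb F_q^\times)^n$. For a matrix $g$ and a field automorphism $\sigma$, the element $g\sigma$ acts by $x\mapsto\det(g)\,\sigma(x)$.

**Theorem 2.** *Let $L\le G\le A$ act on $k$-spaces. Then $b(G)=\beta$, except in the following cases.*

* **(a)** *If $q=2$, $\gcd(n,k)=1$ and $k(n-k)+1$ divides $n^2$, then $b(G)=\beta-1$.*
* **(b)** *If $n=2k\in\{4,6\}$ and $G=\mathrm{PSL}_n(2)$, then $b(G)=\beta-1=4$.*
* **(c)** *If $k(n-k)$ divides $n^2-1$ and $G/L$ has no regular orbit on $\Delta$, then $b(G)=\beta+1$.*

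The divisibility in (c) forces $\gcd(n,k)=1$, so $G\le \mathrm{P\Gamma L}_n(q)$ there. Case (c) never occurs for $G\le\mathrm{PGL}_n(q)$.

Both (a) and (c) occur with $k$ arbitrarily large. If $n=2k+2$ with $k$ odd, then $b(L)$ is 4 for $q=2$ and 5 for $q>2$. If $n=2k+1$, then $b(A)$ is 4 for prime $q$ and 5 for all other $q$.

By Chow's theorem [6], $A$ is the automorphism group of the Grassmann graph $J_q(n,k)$ for $2\le k\le n/2$. The determining number of a graph is the base size of its automorphism group, so we obtain the following.

**Corollary.** *For $2\le k\le n/2$, the determining number of $J_q(n,k)$ is $\beta-1$ in case* (a)*, is $\beta+1$ if $q$ is not prime and $k(n-k)\mid n^2-1$, and is $\beta$ otherwise.*

We do not treat the other classical groups, or actions on pairs of subspaces.

### Method and credit

Boutin [2] encodes a set of vertices of a hypercube as a characteristic matrix. She uses a Complement Theorem, due to Stong, which says that asymmetry survives complementing either the rows or the columns. Explicit constructions in part of the range then give exact values everywhere by recursion.

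We follow this plan with annihilators in place of set complements. For $m$ subspaces the two complements act on dimensions by
$$(n,k)\mapsto(n,n-k)\qquad\text{and}\qquad(n,k)\mapsto(mk-n,k).$$
They reduce the existence problem to projective frames and one construction with five subspaces. They also identify the exceptional families (a) and (c).

The two linear operations are classical. The second is Gale duality, essentially a reflection functor of Bernstein, Gelfand and Ponomarev [1]. The same pair of moves is used for tight fusion frames in [5]. Encoding matrices as graphs over three standard subspaces is a device used in [3, 10]. Lemma 8 below belongs to the four-subspace theory of [9], though we prove it directly.

Over an algebraically closed field, Theorem 1 can also be deduced from Kac's results on generic quiver representations [11], and the related dense-orbit problem is studied in [7]. Genericity alone does not produce a base over a prescribed finite field. Our constructions work over every field.

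## 2. Systems and their complements

Let $F$ be a field and $m\ge2$. An *$m$-system* $S=(V;U_1,\dots,U_m)$ is a nonzero finite-dimensional $F$-space $V$ together with $m$ subspaces, not necessarily distinct. It has *type* $(n,k)$ if $\dim V=n$ and every $\dim U_i=k$. In Sections 2–4 we allow $0\le k\le n$.

A single subspace is never a base for the groups considered. Hence $b(G)$ is the least $m$ for which some $m$-system of type $(n,k)$ has trivial stabilizer in $G$. We call such a system a base.

A *homomorphism* $S\to S'$ is a linear map $V\to V'$ sending each $U_i$ into $U_i'$. Write $E(S)$ for the algebra $\mathrm{Hom}(S,S)$. Its unit group is the stabilizer of $S$ in $\mathrm{GL}(V)$. Call $S$ a *brick* if $E(S)=F$, and *reduced* if $E(S)$ has no nonzero nilpotent element.

Let $\Sigma(S)$ be the group of all $\sigma\in\mathrm{Aut}(F)$ for which some $\sigma$-semilinear bijection of $V$ fixes every $U_i$.

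The space $\mathrm{Hom}(S,S')$ is the kernel of the natural map $\mathrm{Hom}(V,V')\to\bigoplus_i\mathrm{Hom}(U_i,V'/U'_i)$. Therefore
$$
\dim \mathrm{Hom}(S,S')\ \ge\ \dim V\dim V'-\sum_i\dim U_i\,(\dim V'-\dim U_i').\tag{1}
$$
In particular, for $S$ of type $(n,k)$,
$$
\dim E(S)\ \ge\ \chi_m(n,k):=n^2-mk(n-k).\tag{2}
$$

**Lemma 3 (Complement Lemma).** *Let $S$ be an $m$-system of type $(n,k)$.*

1. *There is an $m$-system $S^\perp$ of type $(n,n-k)$ with $E(S^\perp)\cong E(S)^{\mathrm{op}}$ and $\Sigma(S^\perp)=\Sigma(S)$.*
2. *If $S$ is reduced and $k\ge2$, there is an $m$-system $S^\vee$ of type $(mk-n,k)$ with $E(S^\vee)\cong E(S)^{\mathrm{op}}$ and $\Sigma(S^\vee)=\Sigma(S)$.*

*Proof.* A linear map preserves a subspace if and only if its transpose preserves the annihilator. A $\sigma$-semilinear bijection $h$ fixes a subspace if and only if its contragredient $\lambda\mapsto\sigma\circ\lambda\circ h^{-1}$ fixes the annihilator. The contragredient is again $\sigma$-semilinear. This proves part 1, with $S^\perp=(V^*;U_1^\perp,\dots,U_m^\perp)$.

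For part 2, we first show that any $m-1$ of the $U_i$ span $V$. Otherwise there are an index $i$ and a functional $\lambda\ne0$ vanishing on every $U_j$ with $j\ne i$. As $k\ge2$, there is a nonzero $u\in U_i\cap\ker\lambda$. Then $v\mapsto\lambda(v)u$ is a nonzero nilpotent element of $E(S)$, a contradiction.

Let $M=\bigoplus_i U_i$ be the external direct sum, let $\pi:M\to V$ be the sum map, and let $K=\ker\pi$. Then $V=M/K$. The assignment $f\mapsto\bigoplus_i f|_{U_i}$ identifies the $\sigma$-semilinear maps of $V$ preserving every $U_i$ with the block-diagonal $\sigma$-semilinear maps of $M$ preserving $K$. Bijections correspond to bijections.

Put $V^\vee=M^*/K^\perp$, which has dimension $mk-n$. Let $U_i^\vee$ be the image in $V^\vee$ of the summand $U_i^*$ of $M^*$. An element of $K^\perp$ has the form $\lambda\circ\pi$ with $\lambda\in V^*$. If it lies in $U_i^*$, then $\lambda$ vanishes on all $U_j$ with $j\neq i$, so $\lambda=0$. Hence $U_i^*\to U_i^\vee$ is an isomorphism, and $S^\vee=(V^\vee;U_1^\vee,\dots,U_m^\vee)$ has type $(mk-n,k)$.

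As before, the semilinear maps preserving $S^\vee$ are the block-diagonal semilinear maps of $M^*$ preserving $K^\perp$. Transposes and contragredients now give the result. ∎

In coordinates, $\pi$ is the *characteristic matrix* $X=[X_1|\cdots|X_m]$, where the columns of $X_i$ form a basis of $U_i$. Part 1 replaces the column space of each block by its annihilator. Part 2 does the same to the row space of $X$.

Both complements preserve $\gcd(n,k)$. They also preserve $\chi_m$, since
$$\chi_m(n,k)=n^2-mk(n-k)=mk^2-n(mk-n).$$

**Lemma 4.** *Let $k\ge2$ and $n\ge 2k$, and put $\chi=\chi_m(n,k)$.*

1. *If $\chi>0$, then $mk-n<n$.*
2. *If $\chi\le1$, or if $\chi=m$ and $\gcd(n,k)=1$, then $mk-n>k$.*

*Proof.* The function $x\mapsto\chi_m(x,k)$ decreases for $x\le mk/2$. If $2k\le n\le mk/2$, then $m\ge4$ and $\chi\le\chi_m(2k,k)=(4-m)k^2\le0$. This proves part 1.

For part 2, suppose $n=(m-1)k+j$ with $j\ge0$. Then $\chi=k^2+(m-2)kj+j^2$. If $j\ge1$, this is at least $2m+1$. If $j=0$, then $\chi=k^2>1$ and $\gcd(n,k)=k>1$. Both cases contradict the hypothesis. ∎

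## 3. Constructing bricks

Fix $\omega\in F^\times$. This parameter will be used to eliminate field automorphisms.

**Lemma 5.** *Let $k\ge2$ and $2k\le n\le5k/2$. There is a 5-system $S$ of type $(n,k)$ that is a brick and for which $\Sigma(S)$ fixes $\omega$. If $n=2k$, it can be chosen so that no correlation fixes all five subspaces.*

*Proof.* Write $n=2k+r$. Let $B$ have basis $e_1,\dots,e_k$, put $e_j=0$ for $j>k$, and define $N:B\to B$ by $Ne_i=e_{i+1}$. Put $W=B\oplus B$ and $V=W\oplus R$, where $\dim R=r$. Inside $W$ take
$$U_1=B\oplus0,\qquad U_2=0\oplus B,\qquad U_3=\{(x,x):x\in B\}.$$
We define $U_4$ and $U_5$ below.

Let $f$ be any $\sigma$-semilinear map of $V$ that preserves all five subspaces. Because it preserves $U_1,U_2,U_3$, it acts on $W$ as $(x,y)\mapsto(hx,hy)$ for some $\sigma$-semilinear map $h$ of $B$. For a subspace $D\le B$ and a linear map $T:D\to B$, the map $f$ preserves the graph $\{(x,Tx):x\in D\}$ exactly when $hD\subseteq D$ and $hT=Th$ on $D$.

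It suffices to prove that $f$ is scalar if $\sigma=1$, and that $\sigma(\omega)=\omega$ if $f$ is bijective.

*Case $r=0$.* Define $Te_1=\omega e_1$ and $Te_i=0$ for $i>1$. Let $U_4$ and $U_5$ be the graphs of $N$ and $T$. We have
$$\sigma(\omega)he_1=hTe_1=The_1\in\langle e_1\rangle.$$
So $he_1=ce_1$ for some $c$ with $c\sigma(\omega)=c\omega$. Since $h$ commutes with $N$, we get $he_i=ce_i$ for all $i$. Both assertions follow.

Moreover, $U_1\cap U_4\cap U_5$ contains $(e_k,0)$, while $U_1+U_4+U_5=V$. A correlation fixing these three subspaces would send their nonzero intersection to $V$, which is impossible.

*Case $r\ge1$.* Put $s=k-r$, so that $s+1\le k\le2s$. Let $D=\langle e_1,\dots,e_s\rangle$ and $T=\omega I+N^{s+1}$. Let $Y$ and $Z$ be the graphs of $N|_D$ and $T|_D$.

Since $T-N$ is invertible, $Y\cap Z=0$. Thus $Y+Z$ has codimension $2r$ in $W$, and we may choose a linear injection $\iota:R\to W$ with $\iota(R)\cap(Y+Z)=0$. Put
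$$U_4=Y\oplus R,\qquad U_5=Z\oplus\{\iota(v)+v:v\in R\}.$$
These are $k$-spaces, and
$$U_4\cap W=Y,\quad U_5\cap W=Z,\quad U_4+W=U_5+W=V,\quad U_4\cap U_5=0.$$
In particular, $f$ preserves $Y$ and $Z$.

Preservation of $Y$ gives $hD\subseteq D$ and $he_i=N^{i-1}he_1$ for $i\le s+1$. Suppose $he_1$ has a nonzero $e_j$-coordinate for some $2\le j\le s$. Then $he_{s+2-j}$ has a nonzero $e_{s+1}$-coordinate, contrary to $hD\subseteq D$. So there is a scalar $c$ with $he_i=ce_i$ for all $i\le s+1$.

Preservation of $Z$ now gives
$$c\sigma(\omega)e_i+he_{i+s+1}=c\omega e_i+ce_{i+s+1}\qquad(1\le i\le s).$$
As $e_{2s+1}=0$, the equation for $i=s$ gives $c\sigma(\omega)=c\omega$. The other equations then give $he_j=ce_j$ for all $j\le k$.

If $f$ is bijective, then $c\neq0$, so $\sigma(\omega)=\omega$. If $\sigma=1$, then $f-cI$ vanishes on $W$. Since $V=W+U_4=W+U_5$, its image lies in $U_4\cap U_5=0$. So $f=cI$. ∎

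**Proposition 6.** *Let $1\le k<n$ and $\chi_m(n,k)\le1$. Exclude the case in which $m=4$ and $n=2k\ge4$. Then there is an $m$-system $S$ of type $(n,k)$ that is a brick. If $\chi_m(n,k)\le0$, it can be chosen so that $\Sigma(S)$ fixes $\omega$.*

*Proof.* Use induction on $n+m$. By Lemma 3(1) we may assume $n\ge2k$.

Suppose $k=1$. Then $\chi_m(n,1)=1-(n-1)(m-n-1)$. So $m\ge n+1$, with equality exactly when $\chi_m=1$. Take the lines spanned by $e_1,\dots,e_n$ and $e_1+\dots+e_n$, followed by $m-n-1$ copies of $\langle e_1+\omega e_2\rangle$. A $\sigma$-semilinear map preserving the first $n+1$ lines multiplies every $e_i$ by the same scalar. If it is bijective and also preserves $\langle e_1+\omega e_2\rangle$, then $\sigma(\omega)=\omega$.

Suppose $k\ge2$ and $n>mk/2$. Put $n'=mk-n$. Then $n'<n$, and $n'>k$ by Lemma 4(2). The type $(n',k)$ is not excluded, because $m=4$ and $n'=2k$ would give $n=n'$. Apply induction to $(n',k)$, and then apply Lemma 3(2).

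Finally suppose $k\ge2$ and $2k\le n\le mk/2$. The exclusion gives $m\ge5$. For $m=5$, use Lemma 5. For $m\ge6$ we have $2k\le n\le(m-3)k$. The convex function $x\mapsto\chi_{m-1}(x,k)$ takes the value $(5-m)k^2<0$ at both ends of this interval, so $\chi_{m-1}(n,k)<0$. Induction gives a suitable $(m-1)$-system, and we repeat one of its subspaces. ∎

## 4. Systems with few subspaces

Over a finite field a base need not be a brick. For example, the algebra $\mathbb F_2^t$ has trivial unit group. The next two results control this possibility.

**Proposition 7.** *Put $\chi=\chi_m(n,k)$.*

1. *Let $S$ be a reduced $m$-system of type $(n,k)$ with $\chi\ge1$. Then $\gcd(n,k)=1$ and $\Sigma(S)=\mathrm{Aut}(F)$. If $\chi\ge2$, then $\chi=m$ and $E(S)\cong F^m$.*
2. *If $1\le k<n$, $\gcd(n,k)=1$ and $\chi=m$, then some $m$-system $S$ of type $(n,k)$ has $E(S)\cong F^m$.*

*Proof.* In both parts we use induction on $n$. By Lemma 3(1) we may assume $n\ge2k$.

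*Part 1.* If $k\ge2$, then $S^\vee$ exists and is reduced. Its ambient dimension is smaller than $n$, by Lemma 4(1). The conclusions hold for $S^\vee$ by induction, and hence for $S$.

If $k=0$, then $E(S)$ is a full matrix algebra. As it is reduced, $n=1$ and $\chi=1$, and the conclusions hold.

Let $k=1$, so that $n\ge2$. The lines $U_i$ span $V$. Otherwise, choose $\lambda\ne0$ vanishing on all of them and $0\ne u\in\ker\lambda$; then $v\mapsto\lambda(v)u$ is a nonzero nilpotent endomorphism. Thus $m\ge n$, and $\chi\ge1$ gives $m\le n+1$.

Choose a basis of $V$ from $n$ of the lines. Rescale it so that the remaining line, if there is one, is spanned by a vector with entries in $\{0,1\}$. Applying a field automorphism to the coordinates then fixes every line, so $\Sigma(S)=\mathrm{Aut}(F)$. If $m=n+1$, then $\chi=1$. If $m=n$, then $\chi=m$ and $E(S)$ is the algebra of diagonal matrices.

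*Part 2.* If $k=1$, then $\chi=m$ gives $n=m$, and we take the coordinate axes. If $k\ge2$, then $k<mk-n<n$ by Lemma 4. Apply induction to $(mk-n,k)$, and then apply Lemma 3(2). ∎

For a 2-subset $P\subset\{1,2,3,4\}$, let $P'$ be its complement. Let $I_P$ be the 4-system with $V=F$ in which $U_i=F$ for $i\in P$ and $U_i=0$ for $i\in P'$. Note that $\mathrm{Hom}(I_P,I_Q)=0$ when $P\ne Q$.

**Lemma 8.** *Let $S$ be a 4-system of type $(2k,k)$.*

1. *We have $\dim E(S)\ge k$.*
2. *Suppose $k\ge2$ and $E(S)\cong F^t$. Then $S$ is a direct sum of $t$ bricks, with no nonzero homomorphism between different summands. Each summand is some $I_P$ or has type $(2,1)$.*
3. *If in addition $F=\mathbb F_2$, then $k\le3$, and some correlation fixes all four subspaces.*

*Proof.* *Part 1.* Extending scalars does not change $\dim E(S)$, so assume that $F$ is algebraically closed. In terms of the characteristic matrix $X$, the space $E(S)$ is the solution space of the linear equations $fX_i=X_ih_i$ in the unknown matrices $f,h_1,\dots,h_4$. The set of all $2k\times4k$ matrices $X$ for which this solution space has dimension at least $k$ is Zariski closed.

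It therefore suffices to treat the nonempty open set on which the four column spaces are pairwise complementary. There the subspaces can be written as $B\oplus0$, $0\oplus B$, the diagonal, and the graph of a $k\times k$ matrix $T$. Then $E(S)$ is isomorphic to the centralizer of $T$, which has dimension at least $k$.

*Part 2.* The primitive idempotents of $E(S)$ give the stated decomposition into bricks. Let $S_0$ be a summand, with ambient dimension $d$ and subspace dimensions $d_1,\dots,d_4$. Both $\mathrm{Hom}(S_0,S)$ and $\mathrm{Hom}(S,S_0)$ have dimension 1. By (1),
$$k\Big(2d-\sum_i d_i\Big)\le1\qquad\text{and}\qquad k\Big(\sum_i d_i-2d\Big)\le1.$$
As $k\ge2$, we get $\sum_i d_i=2d$. Applying (1) to $E(S_0)$ gives
$$1\ge d^2-\sum_i d_i(d-d_i)=\sum_i(d_i-d/2)^2.$$

If $d$ is even, the integers $d_i-d/2$ have sum 0 and sum of squares at most 1, so they all vanish. Part 1 then gives $d=2$.

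If $d$ is odd, two of the $d_i$ equal $(d+1)/2$ and two equal $(d-1)/2$. The two larger subspaces share a vector $u\ne0$, and some functional $\lambda\ne0$ vanishes on the two smaller ones. The rank-one endomorphism $v\mapsto\lambda(v)u$ of $S_0$ must be scalar. Hence $d=1$ and $S_0\cong I_P$ for some $P$.

*Part 3.* A brick of type $(2,1)$ contains at least three distinct lines. Since $\mathbb F_2^2$ has only three lines, exactly two of the four subspaces coincide. If these are indexed by $P$, call the brick $J_P$. It is unique up to isomorphism.

There is an injection $I_P\to J_P$ onto the repeated line. Factoring out that line gives a surjection $J_P\to I_{P'}$. The composite $J_P\to I_{P'}\to J_{P'}$ is also nonzero. So each of $I_P,I_{P'},J_P,J_{P'}$ occurs at most once in $S$, and the only two that can occur together are $I_P$ and $I_{P'}$.

Consider the additive quantity $\sum_{i\in P}\dim U_i-\sum_{i\in P'}\dim U_i$. It equals $2$ on $I_P$ and $-2$ on $I_{P'}$. It vanishes on every other possible summand and on $S$. Hence $I_P$ occurs if and only if $I_{P'}$ does.

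Each of the three partitions $\{P,P'\}$ therefore contributes either nothing or one system of type $(2,1)$, namely $I_P\oplus I_{P'}$, $J_P$ or $J_{P'}$. This gives $k\le3$.

Put a nondegenerate alternating form on each of these $k$ planes, and take the orthogonal sum. Each $U_i$ is its own orthogonal space, so the associated polarity fixes all four subspaces. ∎

## 5. Proof of Theorem 1

From now on $1\le k\le n/2$, and we write $\chi_m=\chi_m(n,k)$. The definition of $\beta$ gives two facts.

* **(A)** We have $\chi_\beta\le1$, with equality if and only if $k(n-k)\mid n^2-1$.
* **(B)** If $m<\beta$, then either $\chi_m\ge2$, or $m=4$ and $n=2k\ge4$.

By (A) and Proposition 6, some $\beta$-system of type $(n,k)$ is a brick. It is a base for $\mathrm{PGL}_n(F)$.

Now let $S$ be an $m$-system of type $(n,k)$ with $m<\beta$. By (B), inequality (2) and Lemma 8(1), the algebra $E(S)$ contains a nonscalar element $x$.

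If $x$ or $x-1$ is invertible, it is a nonscalar unit of $E(S)$. Otherwise $x$ has both 0 and 1 as eigenvalues, so $F[x]$ contains an idempotent $e\ne0,1$. Then $1+(a-1)e$ is a nonscalar unit for any $a\in F\setminus\{0,1\}$. In either case $S$ is not a base. ∎

## 6. Proof of Theorem 2

Let $F=\mathbb F_q$, and let $\omega$ generate $F^\times$. Write $\mathrm{PGL}=\mathrm{PGL}_n(q)$. The determinant identifies $\mathrm{PGL}/L$ with $\Delta$, which has order $\gcd(n,q-1)$.

**Lemma 9.** *If $S$ is a base for $L$, then $E(S)\cong F^t$ for some $t$. If $q>2$ and $t>1$, then $t=2$, $q-1$ divides $n$, and $E(S)^\times$ maps onto $\mathrm{PGL}/L$.*

*Proof.* A nonzero nilpotent $x\in E(S)$ would give a nonscalar element $1+x\in\mathrm{SL}(V)$ fixing $S$. So $E(S)$ is reduced. By Wedderburn's theorems it is a product of fields $\mathbb F_{q^{a_1}}\times\dots\times\mathbb F_{q^{a_t}}$.

Since $S$ is a base, $E(S)^\times/F^\times$ embeds in $\mathrm{PGL}/L$. Hence $\prod_j(q^{a_j}-1)\le(q-1)^2<q^2-1$, and every $a_j$ equals 1. Thus $E(S)^\times/F^\times$ has order $(q-1)^{t-1}$, and this order divides $\gcd(n,q-1)$. The remaining assertions follow. ∎

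### Step 1. Bases of size less than β

Suppose an $m$-system $S$ with $m<\beta$ is a base for $G$. It is then a base for $L$, so $E(S)\cong F^t$. By (B) there are two cases.

*Case $\chi_m\ge2$.* Proposition 7(1) gives $\gcd(n,k)=1$ and $\chi_m=m=t$. In particular,
$$n^2=m\,\big(k(n-k)+1\big).\tag{3}$$
If $q>2$, then Lemma 9 gives $m=2$ and $q-1\mid n$. Equation (3) becomes $k^2+(n-k)^2=2$, so $n=2$ and $q=3$. This contradicts the simplicity of $L$. Hence $q=2$, and we are in case (a).

Conversely, assume the hypotheses of (a). Then $G=L=\mathrm{GL}_n(2)$. Define the integer $m$ by (3). Since $n\le k(n-k)+1<n^2$, we have $2\le m\le n$. Therefore $\chi_m=m\ge2$ and $\chi_{m+1}=m-k(n-k)\le1$, so $m=\beta-1$. Proposition 7(2) gives an $m$-system with endomorphism algebra $\mathbb F_2^m$. Its unit group is trivial, so this system is a base.

*Case $m=4$ and $n=2k\ge4$.* Lemma 8(1) gives $t\ge k$. Suppose $q>2$. Then $t=k=2$ by Lemma 9, and Lemma 8(2) shows that $S$ is the direct sum of two systems of dimension 2. So $S$ is fixed by $\mathrm{diag}(a,a,c,c)$ for all $a,c\in F^\times$.

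Take $(a,c)=(1,-1)$ if $q=3$, and $(a,c)=(\omega,\omega^{-1})$ if $q>3$. The resulting matrix is nonscalar and has determinant 1, a contradiction.

Thus $q=2$ and $|A:L|=2$. Lemma 8(3) gives $k\le3$ and $G\ne A$, so we are in case (b).

Conversely, assume the hypotheses of (b). Take the direct sum of $I_P\oplus I_{P'}$ over $k$ of the three partitions $\{P,P'\}$. This 4-system has type $(2k,k)$ and endomorphism algebra $\mathbb F_2^{2k}$, so it is a base.

We have shown that a base of size $m<\beta$ exists exactly in cases (a) and (b), and that necessarily $m=\beta-1$. From now on exclude these cases, so that $b(G)\ge\beta$.

### Step 2. The case where $k(n-k)$ does not divide $n^2-1$

Here $\chi_\beta\le0$ by (A). Proposition 6 gives a brick $S$ with $\beta$ subspaces such that $\Sigma(S)$ fixes $\omega$. Then $\Sigma(S)=1$, so $S$ is a base for $\mathrm{P\Gamma L}_n(q)$. When $n=2k\ge4$, we take $S$ from Lemma 5, so that no correlation fixes it either. Thus $S$ is a base for $A$, and $b(G)=\beta$.

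### Step 3. The case where $k(n-k)$ divides $n^2-1$

Here $A=\mathrm{P\Gamma L}_n(q)$, $\chi_\beta=1$ and $\chi_{\beta+1}\le0$. The argument of Step 2 gives $b(G)\le\beta+1$. It remains to show that $G$ has a base of size $\beta$ if and only if $G/L$ has a regular orbit on $\Delta$.

Write $q=p^e$, and let $\Phi\le A$ be the group of coordinatewise field automorphisms. We claim that the stabilizers in $A$ of the bricks of type $(n,k)$ with $\beta$ subspaces are exactly the $\mathrm{PGL}$-conjugates of $\Phi$.

Let $S$ be such a brick, and let $H$ be its stabilizer. By Proposition 7(1), $S$ is fixed by a bijection $h$ that is semilinear for $x\mapsto x^p$. Since $H\cap\mathrm{PGL}=1$, the image of $h$ generates $H$.

The map $h^e$ is linear and fixes $S$, so it is a scalar. It commutes with $h$, so this scalar lies in $\mathbb F_p^\times$. Replacing $h$ by $ah$ multiplies $h^e$ by the norm of $a$. The norm $\mathbb F_q^\times\to\mathbb F_p^\times$ is surjective, so we may assume $h^e=1$. By Galois descent (Hilbert's Theorem 90 for $\mathrm{GL}_n$), the space $V$ has a basis of vectors fixed by $h$. Hence $H$ is $\mathrm{PGL}$-conjugate to $\Phi$.

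At least one such brick exists, by Proposition 6. Its translates under $\mathrm{PGL}$ realize all the conjugates of $\Phi$, which proves the claim.

The group $\mathrm{PGL}$ is transitive on $\Delta$, and the stabilizer in $A$ of the trivial class is $L\Phi$. So the point stabilizers for the action on $\Delta$ are the groups $LH$, with $H$ as in the claim. We have $G\cap LH=L(G\cap H)$ and $L\cap H=1$. Therefore
$$G\cap H=1\iff G\cap LH=L.$$
Thus some brick with $\beta$ subspaces is a base for $G$ if and only if $G/L$ has a regular orbit on $\Delta$.

Finally, suppose that $G/L$ has no regular orbit, but that some $\beta$-system $S$ is a base for $G$. Then $G\ne L$, so $q>2$. By the previous paragraph, $S$ is not a brick. Let $H$ be its stabilizer in $A$.

By Lemma 9, $S$ is reduced and $LH\supseteq\mathrm{PGL}$. By Proposition 7(1), $H$ maps onto $A/\mathrm{PGL}$. Hence $LH=A$, and
$$G=G\cap LH=L(G\cap H)=L,$$
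a contradiction. So $b(G)=\beta+1$ exactly in case (c). ∎
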